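# Tight hypersurfaces and homotopy type

Claude

*Autonomous unpublished manuscript*

The inequality of Chern and Lashof bounds the total absolute curvature of a compact submanifold of Euclidean space from below by the sum of its Betti numbers. The basic problem about tight immersions is to find the manifolds for which equality can hold. One condition is evident: the manifold must have a cell structure with no more cells than its Betti numbers require.

The rigidity theorems for spheres and highly connected manifolds suggest that tightness restricts the topology far beyond this. We show that, as regards the homotopy type in any bounded range of degrees, the evident condition is the only one. This holds even for smooth embedded hypersurfaces.

**Theorem.** *Let $X$ be a finite CW complex with one vertex and with $c_i$ cells of dimension $i$, and let $k$ be an integer. There are integers $k_1,\dots,k_g>k$ such that, for every sufficiently large $n$, there is a compact domain $W\subset\mathbf E^{n+1}$ with $C^\infty$ connected boundary $M$ and with the following properties.*

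*(i) $W$ is homotopy equivalent to $X\vee S^{k_1}\vee\dots\vee S^{k_g}$.*

*(ii) Every nondegenerate height function on $M$ has the Morse polynomial*
$$P(t)+t^nP(1/t),\qquad\text{where }\ P(t)=\sum_i c_it^i+\sum_\nu t^{k_\nu}.$$

*If the $c_i$ are the Betti numbers of $X$ over a field $\mathbb F$, then $M$ is $\mathbb F$-tight.*

In the introduction we place the theorem among earlier results and state its main consequences.

## §0. Introduction

The Morse polynomial of a function is the sum of $t^{\rm index}$ over its critical points. An immersion $f:M\to\mathbf E^N$ of a closed connected manifold is *$\mathbb F$-tight* if the Morse polynomial of every nondegenerate height function $h_\xi=\langle\xi,f\rangle$ is the Poincaré polynomial of $M$ over $\mathbb F$. The total absolute curvature of $f$ is the average number of critical points of the $h_\xi$. It is *minimal* if no immersion of $M$ into any Euclidean space gives a smaller value. Tight immersions have minimal total absolute curvature; see [CL], [K1], [CR], [BK].

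Much of the theory consists of restrictions. Tight spheres are convex hypersurfaces [CL]. Kuiper [K1], [K2] and Thorbergsson [T1] found strong conditions on tight $(k-1)$-connected $2k$-manifolds. Niebergall and Thorbergsson [NT] proved that in the highest codimension only the standard projective planes occur. For the narrower class of taut embeddings, the lowest nonvanishing homology group already gives obstructions [T2].

The classical smooth examples are the orbits of isotropy representations of symmetric spaces [BS], [KT], isoparametric hypersurfaces, products and tubes. The closest predecessor of our construction is that of Hebda [He], who obtained connected sums of products of spheres as tight hypersurfaces. Polyhedral examples are more varied. They include subcomplexes of cubes and many simply connected $4$-manifolds [Kü1], [Kü2]. For surfaces, Kuiper and Meeks [KM] and Pinkall [P] showed that the minimum in an isotopy class or a regular homotopy class can be attained when there are enough handles. The spheres in our theorem play the part of those handles.

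Call a finite complex *$\mathbb F$-perfect* if its numbers of cells are its Betti numbers over $\mathbb F$.

**Corollary 1.** *Let $Z$ be a connected CW complex and let $k\ge1$. There is a $k$-connected map from an $\mathbb F$-tight manifold to $Z$ if and only if there is one from an $\mathbb F$-perfect complex to $Z$. Every connected $\mathbb F$-perfect complex is a homotopy retract of an $\mathbb F$-tight hypersurface.*

**Corollary 2.** *A finitely presented group $G$ is the fundamental group of an $\mathbb F$-tight manifold if and only if it can be generated by $\dim H_1(G;\mathbb F)$ elements. Every finitely presented group is a direct factor of the fundamental group of a $\mathbf Z_2$-tight hypersurface.*

For simply connected spaces no hypothesis is needed to attain the minimum.

**Corollary 3.** *Let $V$ be a closed simply connected smooth manifold, and let $V_n$ be the boundary of a tubular neighborhood of $V$ in $\mathbf E^{n+1}$. There are $k_1,\dots,k_g$ such that, for all large $n$,*
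$$V_n\ \#\ (S^{k_1}\times S^{n-k_1})\ \#\cdots\#\ (S^{k_g}\times S^{n-k_g})$$
*embeds in $\mathbf E^{n+1}$ with minimal total absolute curvature. The embedding is $\mathbf Z_p$-tight if all torsion in $H_*(V;\mathbf Z)$ is $p$-torsion.*

If $V$ is stably parallelizable, then $V_n$ is the product of $V$ with a sphere.

**Corollary 4.** *There are simply connected hypersurfaces of minimal total absolute curvature that are not tight over any field.*

The dimensions we obtain are very large. The theorem does not decide whether a given manifold is tight before the summands are added.

We build a polyhedral domain one cell at a time and smooth it at the end. The difficulty is that a handle must be essentially flat if it is to contribute one critical point in every direction, while attaching maps are arbitrary. We therefore maintain a convex cavity, together with a family of linear subspaces that cross the cavity and are parametrized by $X$. Thin tubes around these subspaces allow us to straighten any attaching map. They create many critical points, but we can make the indices of these points large and pairwise nonconsecutive. None of them can then be superfluous.

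Several ingredients are known. Smoothings that preserve tightness were studied for surfaces by Kühnel and Pinkall [KP]. Our corners are affine versions of the corners of Richter's generic orthotopes [R], and we round them with the usual regularized maximum. Our treatment of unions of subspaces follows Ziegler and Živaljević [ZZ].

Section 1 contains the smoothing lemma. Section 2 describes how tubes are attached and formulates the inductive statement. In Section 3 we prove that statement, the theorem and the corollaries.

## §1. Polyhedral domains and their smoothing

A *formula* on $\mathbf E^N$ is an expression $\Phi$ made from nonconstant affine functions, its *leaves*, by the binary operations $\max$ and $\min$. We view it as a rooted tree whose nodes are functions. Repeated occurrences of a function count as separate leaves.

The formula is *generic* if leaves with a common zero always have linearly independent gradients. When leaves are added to a generic system, genericity can be restored by an arbitrarily small change in the constant terms of the new leaves. Indeed, for a minimal dependent set of gradients, a common zero imposes a linear equation involving all the constant terms. We make such changes without further mention. All requirements that we place on new leaves survive them.

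A *polyhedral domain* is a compact set $W=\{\Phi\ge0\}$ together with a generic formula $\Phi$. Unions are formed with $\max$. Intersections, products and convex polytopes are formed with $\min$.

A partition of unity gives a smooth vector field along which each leaf has positive derivative wherever it vanishes. Near $\{\Phi=0\}$ the function $\Phi$ increases strictly along this field. Hence $\partial W=\{\Phi=0\}$.

For $p\in\partial W$, delete from $\Phi$ every subtree whose top node does not vanish at $p$, together with the operation that joined it to the rest. The result is the *reduced formula* $\Phi_p$. It agrees with $\Phi$ near $p$ and has at most $N$ leaves. If it has exactly $N$, we call $p$ a *corner*.

The *index* of a corner is the number of operations $\max$ in $\Phi_p$. Its *cone* is the set of positive combinations of the gradients of the leaves of $\Phi_p$. Put
$$P_\xi(W)=\sum t^{\operatorname{index}p},$$
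where the sum is over the corners whose cone contains $\xi$. We suppress $\xi$ in identities that hold for almost all $\xi$.

The corners of a product are the pairs of corners. Their indices add and their cones multiply, so
$$P(W\times W')=P(W)P(W').\tag{1.1}$$
A cube has $P=1$. The shell
$$\mathrm{Sh}^a=\{z\in\mathbf E^a:1\le|z|_\infty\le2\}$$
has outer corners of index $0$ and inner corners of index $a-1$, and $P(\mathrm{Sh}^a)=1+t^{a-1}$.

**Lemma 1.** *For each polyhedral domain $W\subset\mathbf E^N$ there is a smooth compact domain $W^*\subset \mathbf E^N$, homeomorphic to $W$, with the following property. For almost all $\xi$, the points of $\partial W^*$ at which $\xi$ is an inward normal are nondegenerate critical points of $h_\xi|\partial W^*$, and the sum of $t^{\rm index}$ over them is $P_\xi(W)$.*

*Proof.* Choose a smooth even function $\rho$ with $\rho(s)=|s|$ for $|s|\ge1$ and $\rho''>0$ on $(-1,1)$. Define $\Phi^\varepsilon$ by replacing $\max(\alpha,\beta)$ and $\min(\alpha,\beta)$ throughout by
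$$\frac{\alpha+\beta}2\pm\frac\varepsilon2\,\rho\Big(\frac{\alpha-\beta}\varepsilon\Big),\tag{1.2}$$
with the plus sign for $\max$. Each node changes by $O(\varepsilon)$. Let $W^*=\{\Phi^\varepsilon\ge0\}$, taken within a fixed bounded neighborhood of $W$.

Cover $\partial W$ by small neighborhoods of finitely many points $p$, including all corners. For small $\varepsilon$ they cover $\partial W^*$, and $\Phi^\varepsilon=(\Phi_p)^\varepsilon$ on the neighborhood of $p$.

The differential of (1.2) is a convex combination of $d\alpha$ and $d\beta$, with weights $(1\pm\rho')/2$. Thus $d\Phi^\varepsilon$ is a convex combination of the differentials of the leaves of $\Phi_p$. It is therefore positive on the vector field chosen above. It follows that $\partial W^*$ is smooth, and the flow lines give a homeomorphism from $W$ to $W^*$.

Suppose that $\xi$ is not in the span of fewer than $N$ gradients of leaves. Then $\xi$ can be an inward normal only near a corner $p$ whose cone contains it. Use the leaves of $\Phi_p$ as coordinates. Each partial derivative of $\Phi^\varepsilon$ is the product of the weights along the path from the root to the corresponding leaf.

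The requirement that $d\Phi^\varepsilon$ be a positive multiple of $dh_\xi$ determines all the weights, and they lie in $(0,1)$. The weights determine the difference $\alpha-\beta\in(-\varepsilon,\varepsilon)$ at each operation. Starting with the value $0$ at the root, (1.2) then determines the values of all nodes. So there is exactly one solution. It lies within $O(\varepsilon)$ of $p$, uniformly in $\xi$.

At this point the chain rule gives
$$\operatorname{Hess}\Phi^\varepsilon=\sum_\nu\pm\,\kappa_\nu\,(d\alpha_\nu-d\beta_\nu)^2,\qquad \kappa_\nu>0,$$
summed over the $N-1$ operations, with the plus sign for $\max$. The forms $d\alpha_\nu-d\beta_\nu$ are independent on $\ker d\Phi^\varepsilon$. For if all of them vanish on a vector in that kernel, then descending the tree shows that the differentials of all leaves vanish on it.

The Hessian of $h_\xi|\partial W^*$ is a negative multiple of the restriction of $\operatorname{Hess}\Phi^\varepsilon$ to this kernel. It is therefore nondegenerate, and its index is that of $p$. $\square$

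By Morse theory for manifolds with boundary [B], $W^*$ has the homotopy type of a complex with one cell for each of these points, of dimension equal to its index.

## §2. Tubes and cavities

### §2.1 Attaching tubes

Let $C=\{\ell_1\le0,\ \ell_2\le0,\dots\}$ be a convex polytope with $0$ in its interior. A linear subspace $L$ is *transverse* to $C$ if, at each point of $L\cap\partial C$, the differentials of the $\ell_i$ vanishing there are independent on $L$. A *tube* about $L$ is a set $L+Q$, where $Q$ is a convex polytope in $L^\perp$ with $0$ in its relative interior.

For any family of sets $B_v$ and any nonempty set $\sigma$ of indices, we write $B_\sigma=\bigcap_{v\in\sigma}B_v$.

**Lemma 2.** *Let $W$ be a polyhedral domain in a product $E'\times E''$ of Euclidean spaces of positive dimension, and let $C\subset E'$ be as above. Let finitely many subspaces $L_v\subset E'$ and convex polytopes $B_v\subset E''$ be given, such that:*

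*(a) $(\operatorname{int}C)\times B_v$ is disjoint from $W$;*

*(b) each point of $(L_v\cap\partial C)\times B_v$ lies in $\partial W$, and its reduced formula is the maximum of the $\ell_i$ vanishing there;*

*(c) $L_\sigma$ is transverse to $C$ whenever $B_\sigma\ne\emptyset$.*

*Take sufficiently thin tubes $T_v$ about $L_v$ and a sufficiently small $\delta>0$, and put*
$$K_v=(T_v\cap(1+\delta)C)\times B_v,\qquad W'=W\cup\bigcup_vK_v .$$

*(1) Every corner of $W$ is a corner of $W'$ with the same index and cone. At any other corner $p$ of $W'$, the set $\sigma=\{v:p\in K_v\}$ is nonempty, and the index is*
$$n_\sigma=|\sigma|-1+\dim L_\sigma.$$

*(2) $W'$ is the union of $W$ and the sets $(T_v\cap C)\times B_v$, which meet $W$ in $(T_v\cap\partial C)\times B_v$. The inclusions $L_\sigma\cap\partial C\to T_\sigma\cap\partial C$ are homotopy equivalences.*

*Proof.* Near $(L_v\cap\partial C)\times B_v$, the formula of $W$ reduces to a maximum of functions $\ell_i$. Hence the part of $K_v$ outside $C\times E''$ is interior to $W$, and the conclusion of (b) holds on $(T_v\cap\partial C)\times B_v$. Together with (a), this gives the first assertion of (2).

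The set $T_\sigma$ is a thin tube about $L_\sigma$, whose cross section lies in $\operatorname{int}C$. The rays parallel to $L_\sigma$ issuing from the cross section identify $T_\sigma\cap\partial C$ with the product of the cross section and the unit sphere of $L_\sigma$. This completes (2).

By compactness, the $\ell_i$ vanishing at a point of $T_\sigma\cap\partial C$ also have a common zero on $L_\sigma\cap\partial C$. If $B_\sigma\neq\emptyset$, then by (c) there are at most $\dim L_\sigma$ of them. In particular no corner of $W$ lies in any $K_v$. Outside the $K_v$ the reduced formulas are unchanged.

Let $p$ be a new corner. It lies in $C\times E''$, and we let $w\ge0$ be the number of $\ell_i$ that vanish there. Its reduced formula is the maximum of these $w$ functions and of $|\sigma|$ minima, one for each $v\in\sigma$. Its index is thus $w+|\sigma|-1$.

The leaves occurring in the minima are constant along $L_\sigma\times\{0\}$. Since the gradients at a corner span the whole space, $w\ge\dim L_\sigma$. We have already seen the opposite inequality. $\square$

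### §2.2 The inductive statement

Let $W\subset\mathbf E^N$ be a polyhedral domain. A polytope $C\subset\mathbf E^N$ as above is a *cavity* if its interior misses $W$. A point of $\partial C$ is a *wall point* if it lies in $\partial W$ and its reduced formula is the maximum of the $\ell_i$ vanishing there. The wall points form an open subset of $\partial C$.

A subspace $L$ is *walled* if $L\cap\partial C$ consists of wall points. This is an open condition on $L$, and it passes to subspaces.

An *$a$-frame* is an injective linear map $\lambda:\mathbf E^a\to\mathbf E^N$ with walled image. Its *foot* is the point of $W$ at which the ray through $\lambda(e_1)$ meets $\partial C$. Here $e_1,e_2,\dots$ is the standard basis.

**Proposition.** *Let $X$ be a finite CW complex with one vertex and $c_i$ cells of dimension $i$, and let $a\ge3$. There are a polyhedral domain $W$, a cavity $C$, and a continuous family of $a$-frames $\lambda_q$, $q\in X$, such that:*

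*(i) the map sending $q$ to the foot of $\lambda_q$ extends to a homotopy equivalence from the wedge of $X$ and finitely many spheres of dimension at least $a$ to $W$;*

*(ii) for almost all $\xi$, the exponents occurring in $P_\xi(W)-\sum c_it^i$ belong to a fixed set of integers that are at least $a$ and of which no two are consecutive.*

## §3. Proof of the Theorem

We prove the Proposition by induction on the number of cells, for all $a$ simultaneously. If $X$ is a point, take $W=\mathrm{Sh}^{a+1}$ with the inner cube as cavity. Every subspace is walled, $W\simeq S^a$, and $P(W)=1+t^a$.

Assume the Proposition for $X$. Let $X'$ be obtained from $X$ by attaching a cell of dimension $j\ge1$, and fix $a\geq 3$. We will apply the inductive hypothesis with a much larger number $b$ in place of $a$.

### §3.1 A model for the new cell

Put $m=(j+1)a$, and write the points of $\mathbf E^m$ as $x=(x_0,\dots,x_j)$ with $x_i\in\mathbf E^a$. Let
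$$F_i=\{x_i=0\},\qquad F=F_0\cup\dots\cup F_j .$$
Let $Y$ be the set of unit vectors in $\mathbf E^{j+1}$ whose coordinates are nonnegative and not all positive. It is a $(j-1)$-sphere. We regard the new cell as the cone on $Y$, with attaching map $\varphi:Y\to X$.

For $r\in Y$, $u\in\mathbf E^a$ and $x\in F\setminus\{0\}$, put
$$r\otimes u=(r_0u,\dots,r_ju)\in F,\qquad r(x)=(|x_0|,\dots,|x_j|)/|x|\in Y.$$

Let $\eta>0$ be small, and let $\{u_v\}$ be a maximal $\eta$-separated subset of the unit sphere of $\mathbf E^m$. Define
$$f_v(x)=\langle u_v,x\rangle-1+\eta^2,\qquad \Pi=\{x:f_v(x)\le0\text{ for all }v\},$$
$$B_v=\{x:f_v(x)\ge0,\ |x-u_v|_\infty\le2\eta\}.$$
Every unit vector has inner product at least $1-\eta^2/2$ with some $u_v$, so $\Pi$ lies in the open unit ball. If $x\in\Pi$ and $f_v(x)=0$, it follows that $|x-u_v|^2<2\eta^2$. Therefore
$$B_v\cap\Pi=\{f_v=0\}\cap\Pi,\quad\text{and no other leaf of $B_v$ vanishes on this set.}\tag{3.1}$$
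After a small change in the constant terms of the $f_v$, all intersections of the $F_i$ are transverse to $\Pi$.

Put $A=F\cap\partial\Pi$. From now on we use only those $B_v$ that meet $A$. For each of them choose $r_v\in r(A\cap B_v)$. Let $\mathcal N$ be their nerve, that is, the set of nonempty $\sigma$ with $B_\sigma\ne\emptyset$.

The $B_v$ have diameter $O(\eta)$, the $u_v$ are $\eta$-separated, and $r(\cdot)$ is Lipschitz away from $0$. Hence there is a constant $c$, depending only on $m$, such that:

- each $B_v$ meets at most $c$ of the others;
- $|r_v-r_{v'}|\le c\eta$ if $B_v$ meets $B_{v'}$;
- $|r(x)-r_v|\le c\eta$ if $x\in A\cap B_v$.

### §3.2 Choosing the subspaces

Each $v$ will receive a subspace $L_v$ spanned by labelled vectors. We first specify the labels. Each label has a *location* in $Y$ and *belongs* to certain indices $v$. There are two kinds.

1. Let $R$ be a maximal $\eta$-separated subset of $Y$. For $w\in R$ there are labels $(w,1),\dots,(w,a)$. They are located at $w$, and they belong to those $v$ with $|w-r_v|\le(c+2)\eta$.

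2. For $\tau\in\mathcal N$ there are $d_\tau$ labels, where $d_\tau\in\{m+2,m+3\}$. They belong exactly to the elements of $\tau$, and they are located at $r_v$ for some $v\in\tau$.

The labels of the second kind that belong to all elements of $\sigma$ number $\sum_{\tau\supseteq\sigma}d_\tau$. By descending induction on $|\sigma|$ we can thus choose the $d_\sigma$ so that
$$n_\sigma=|\sigma|-1+\#\{\text{labels belonging to every }v\in\sigma\}\tag{3.2}$$
is even for every $\sigma\in\mathcal N$. Removing an element from $\sigma$ strictly increases the number of common labels. Hence
$$n_\tau\ge n_\sigma\ge m+2\qquad\text{for }\emptyset\neq\tau\subset\sigma.\tag{3.3}$$

Call two labels *adjacent* if they belong to indices $v$ and $v'$, possibly equal, with $B_v\cap B_{v'}\ne\emptyset$. The number of labels of its own kind to which a label is adjacent is bounded in terms of $m$. For the first kind this holds because adjacent labels are located within $(3c+4)\eta$ of one another. For the second it holds because each $B_v$ meets at most $c$ others.

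Using separate colors for the two kinds, we can therefore color the labels with numbers $a+1,\dots,b$ so that adjacent labels have different colors. The essential point is that **$b$ does not depend on $\eta$**.

Now take $W\subset\mathbf E^N$, $C$ and $b$-frames $\lambda_q$ from the Proposition for $X$ and $b$. To a label $\alpha$ with location $r$ and color $i$, assign the vector
$$y_\alpha=\lambda_{\varphi(r)}(e_i).$$
For sufficiently small $\eta$ we have:

$(*)$ *If $\sigma\in\mathcal N$ and $r\in Y$ is within $c\eta$ of $r_v$ for some $v\in\sigma$, then $\lambda_{\varphi(r)}(e_1),\dots,\lambda_{\varphi(r)}(e_a)$ and the vectors whose labels belong to at least one element of $\sigma$ are linearly independent and span a walled subspace.*

Indeed, the labels in question have different colors and are located within $(3c+2)\eta$ of $r$. So, as $\eta\to0$, the system in $(*)$ is uniformly close to a subsystem of $\lambda_{\varphi(r)}(e_1),\dots,\lambda_{\varphi(r)}(e_b)$. Both properties are open, and $X$ is compact.

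Fix such an $\eta$. Let $L_v$ be the span of the vectors whose labels belong to $v$. By $(*)$, the space $L_\sigma$ is spanned by the vectors of the common labels. Thus (3.2) is the number $n_\sigma$ of Lemma 2. Moreover, for $v\in\sigma$,
$$n_\sigma\le n_{\{v\}}=\dim L_v\le b-a.\tag{3.4}$$

The $\ell_i$ vanishing at a wall point have independent differentials, and their common zero set misses $0$. A generic linear subspace is transverse to such a set. So a small generic change of the $y_\alpha$, preserving $(*)$, makes each $L_\sigma$ with $\sigma\in\mathcal N$ transverse to $C$.

Finally, take a partition of unity $\beta_w$ on $Y$ subordinate to the balls of radius $2\eta$ about the points $w\in R$. Define $\mu_r:\mathbf E^a\to\mathbf E^N$ by
$$\mu_r(e_i)=\sum_w\beta_w(r)\,y_{(w,i)}.$$
The definition of the labels of the first kind gives
$$\mu_{r(x)}(\mathbf E^a)\subset L_v\qquad\text{whenever }x\in A\cap B_v.\tag{3.5}$$
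Every $r\in Y$ is of the form $r(x)$ with $x\in A$. By $(*)$, the straight line from $\lambda_{\varphi(r)}|\mathbf E^a$ to $\mu_r$ therefore consists of $a$-frames.

### §3.3 Straightening the attaching map

Put $W_1=W\times[-2,2]^m$, with coordinates $(y,x)\in\mathbf E^N\times\mathbf E^m$. Apply Lemma 2 to $W_1$, $C$, the $L_v$ and the $B_v$, and call the result $W_2$. It contains $\{0\}\times A$. By (3.2)–(3.4), the new corners have even indices between $m+2$ and $b-a$.

We claim that, up to a homotopy equivalence compatible with the inclusion of $W=W\times\{0\}$,
$$W_2\simeq W\vee\bigvee_{\sigma\in\mathcal N}S^{n_\sigma}.\tag{3.6}$$

A finite union of compact polyhedra is homotopy equivalent to the homotopy colimit of their intersections, and a map of diagrams that is a homotopy equivalence on every term induces one on homotopy colimits [ZZ]. Apply this to the sets in Lemma 2(2), and project away the convex factors $B_\sigma$ and $[-2,2]^m$.

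With $D_\sigma=L_\sigma\cap C$, we find that $W_2$ is obtained from $W$, up to homotopy, by attaching the cells $\Delta^\sigma\times D_\sigma$ in order of increasing $|\sigma|$. Here $\Delta^\sigma$ is the simplex with vertex set $\sigma$, so the cell has dimension $n_\sigma$. The part $\Delta^\sigma\times\partial D_\sigma$ of its boundary is mapped to $W$ by projection. For $\tau\subsetneq\sigma$, the part $\Delta^\tau\times D_\sigma$ is included in $\Delta^\tau\times D_\tau$.

Let $\Sigma_\sigma\subset W$ be the sphere in which $\partial C$ meets a walled subspace given by $(*)$. It contains $\partial D_\tau$ for all nonempty $\tau\subset\sigma$, and its dimension is at least $n_\sigma$.

The attaching map of the cell of $\sigma$ takes values in the union of $\Sigma_\sigma$ and the cells of the proper faces of $\sigma$. By (3.3) those cells have dimension at least $n_\sigma$, so this union is $(n_\sigma-1)$-connected. Every attaching map is therefore null-homotopic, which proves (3.6).

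### §3.4 Attaching the new cell

Choose cubes $Q_0,\dots,Q_j$ about $0\in\mathbf E^N$ that lie in the interior of $C$ and of all the tubes just used. We apply Lemma 2 again, with the roles of $x$ and $y$ exchanged. The data are $W_2$, the polytope $\Pi$, the subspaces $F_i$ and the cubes $Q_i$.

Over these cubes, $W_2$ is given by the union of the $B_v$. Thus (a) and (b) follow from (3.1), and (c) was arranged in §3.1. As tubes we take the sets on which $|x_i|_\infty$ is at most a small constant. Call the attached polytopes $G_0,\dots,G_j$ and their union $G$.

A new corner that lies in exactly $j+1-s$ of the $G_i$ has index
$$(j-s)+sa=j+s(a-1),\qquad 0\le s\le j.$$
The intersection of all the $G_i$ is a rectangular box disjoint from $W_2$. A corner lying in this box must be one of its vertices. Conversely, each vertex lies on the boundary of every $G_i$, because $G_i$ alone bounds the box in the variables $x_i$. So all vertices are corners. Their cones are the orthants, each occurring once. The corners with $s=0$ consequently contribute exactly $t^j$.

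Introduce a further variable $z\in\mathbf E^a$, put $I=[-1,1]^a$, and define
$$W'=(W_2\times[-3,3]^a)\cup(G\times\mathrm{Sh}^a),\qquad C'=C\times\Pi\times I.$$
Every point of $W'$ satisfies $y\notin\operatorname{int}C$, or $x\notin\operatorname{int}\Pi$, or $z\notin\operatorname{int}I$. Hence $C'$ is a cavity.

The corners of $W_2\times[-3,3]^a$ are unchanged in $W'$. At a corner $(p,z)$ in $G\times\mathrm{Sh}^a$, the reduced formula must have $a$ leaves in $z$ and $N+m$ leaves in $(y,x)$. If $p$ were interior to $G$, the latter would all come from $W_2$, which has no corner in $G$. It follows that these corners are precisely the pairs of a new corner of $W_2\cup G$ and a corner of $\mathrm{Sh}^a$. Their indices add and their cones multiply, so
$$P(W')=P(W_2)+\big(P(W_2\cup G)-P(W_2)\big)(1+t^{a-1}).$$

Apart from the terms counting the cells of $X'$, the exponents in $P(W')$ are thus of three kinds:

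- the numbers $j+s(a-1)$ with $1\le s\le j+1$, which lie between $a$ and $m-1$;
- even numbers between $m+2$ and $b-a$;
- the additional exponents of $W$, which are at least $b$ and pairwise nonconsecutive.

Since $a\ge3$, no two of them are consecutive. This proves (ii) for $X'$.

### §3.5 The new family of frames

For $q\in X$ put $\lambda'_q(u)=(\lambda_q(u),0,0)$, where $u\in\mathbf E^a\subset\mathbf E^b$. Along the radius of the new cell that starts at $r\in Y$, follow in turn the three paths
$$u\mapsto\big((1-t)\lambda_{\varphi(r)}(u)+t\mu_r(u),\ 0,\ 0\big),$$
$$u\mapsto\big((1-t)\mu_r(u),\ t\,r\otimes u,\ 0\big),$$
$$u\mapsto\big(0,\ (1-t)\,r\otimes u,\ tu\big),$$
each with $0\le t\le1$. The final map does not depend on $r$. We have therefore defined a continuous family of injective linear maps on $X'$.

Let $(y,x,z)\in\partial C'$ lie in the image of one of these maps. We determine its reduced formula by considering the three parts of $W'$.

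First, $y$ lies in a walled subspace for $W$. So $W_1\times[-3,3]^a$ contributes the maximum of the $\ell_i$ vanishing at $y$, and nothing if $y\in\operatorname{int}C$.

Next, suppose $f_v(x)=0$. Then $x\in A\cap B_v$, and by (3.5) we have $y\in L_v\cap C$. By (3.1), the polytope attached for $v$ in §3.3 contributes the single leaf $f_v$. The polytopes with $f_v(x)<0$ contribute nothing.

Finally, $G\times\mathrm{Sh}^a$ contributes only if $z\in\partial I$. In that case $y=0$ and $x\in F\cap\Pi$, so $(y,x)$ is interior to $G$. The contribution is the maximum of those functions $\pm z_i-1$ that vanish at $z$.

Thus $(y,x,z)$ is a wall point, and all the $\lambda'_q$ are $a$-frames.

### §3.6 The homotopy type

Let $A_0\subset A$ consist of the points that are positive multiples of some $r\otimes e_1$. It is a copy of $Y$. Let $\pi:A\to A_0$ be the retraction that preserves $r(x)$. Write $\hat A=F\cap\Pi$ and $\hat A_0$ for the cones over $A$ and $A_0$ with vertex $0$.

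The inclusion $\{0\}\times A\to W_2$ is homotopic, relative to $A_0$, to its composition with $\pi$. To see this, let $y(x)$ be the foot of $\mu_{r(x)}$, and follow the polygon
$$(0,x),\quad(y(x),x),\quad(y(x),\pi(x)),\quad(0,\pi(x)).$$
Its first and last sides lie in $W_2$ by (3.5), and its middle side lies in $W_1$. For $x\in A_0$ it is a path followed by its reverse, so the homotopy can be made stationary there.

Put $W_2^+=W_2\times[-3,3]^a$ and
$$J=\{0\}\times\big((A\times I)\cup(\hat A\times\partial I)\big).$$
The space $J$ is the join $A*S^{a-1}$. Consider the subsets $Z_0\subset Z_1\subset Z_2$ of $W'$ given by
$$Z_0=W_2^+\cup(\{0\}\times\hat A_0\times\{e_1\}),\quad Z_1=W_2^+\cup(\{0\}\times\hat A\times\{e_1\}),\quad Z_2=W_2^+\cup J.$$

By Lemma 2(2), applied to all intersections of the $G_i$, the inclusions of $\hat A$ and $A$ into the parts of $G$ over $\Pi$ and $\partial\Pi$ are homotopy equivalences. So is the inclusion $\partial I\to\mathrm{Sh}^a$. Hence $Z_2\to W'$ is a homotopy equivalence.

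The foot map of $\lambda'$ sends $X$ and an outer collar of the new cell into $W_2^+$. It maps the remaining disc homeomorphically onto $\{0\}\times\hat A_0\times\{e_1\}$. By the inductive hypothesis and (3.6), it extends to a homotopy equivalence from a wedge of $X'$ and spheres of dimension at least $a$ to $Z_0$.

The space $Z_1$ is obtained from $Z_0$ by attaching the contractible space $\hat A$ along $A\cup\hat A_0$. The homotopy above deforms this subset within $Z_0$ into the cone $\hat A_0$, so its inclusion is null-homotopic. Furthermore, $J$ meets $Z_1$ in the contractible set $\{0\}\times((A\times I)\cup(\hat A\times\{e_1\}))$. Writing $\Sigma$ for suspension, we obtain
$$W'\simeq Z_0\vee\Sigma(A/A_0)\vee\Sigma^aA,\tag{3.7}$$
compatibly with the inclusion of $Z_0$.

It remains to identify the last two summands. By [ZZ], the one-point compactification of a finite union of linear subspaces is homotopy equivalent to the wedge, over their intersections $L$, of the joins $\Delta_L*S^{\dim L}$. Here $\Delta_L$ is the order complex of the intersections that strictly contain $L$.

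The compactification of $F$ is $\Sigma A$. For an intersection of $j+1-s$ of the $F_i$, the order complex is a sphere of dimension $j-1-s$. So $\Sigma A$ is a wedge of one $S^j$ and spheres of dimensions $j+s(a-1)$ with $s\ge1$.

The sphere $\Sigma A_0$ is a retract of $\Sigma A$, and therefore generates $\pi_j(\Sigma A)=\mathbf Z$. Thus $\Sigma(A/A_0)\simeq\Sigma A/\Sigma A_0$ is the wedge of the remaining spheres. Both summands in (3.7) are consequently wedges of spheres of dimension at least $j+a-1\ge a$. This proves (i) for $X'$ and completes the proof of the Proposition. $\square$

### §3.7 Completion of the proof

Apply the Proposition with $a\ge\max(3,k+1,\dim X+2)$. Call the domain $W_0\subset\mathbf E^N$, and let $k_1,\dots,k_g$ be the dimensions of the spheres.

By Lemma 1, for almost all $\xi$ the space $W_0$ has the homotopy type of a complex whose cells are counted by $P_\xi(W_0)$. If this complex has cells in a dimension $i\ge a$, it has none in dimensions $i\pm1$. So for $i\ge a$ the number of $i$-cells is the Betti number of $W_0$, which is the number of $k_\nu$ equal to $i$. Hence $P_\xi(W_0)$ is the polynomial $P$ of the Theorem.

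Let $W$ be the smoothing of $W_0\times[-1,1]^{n+1-N}$ given by Lemma 1, and let $M=\partial W$. Then (i) holds. By (1.1), for almost all $\xi$ the critical points of $h_\xi$ at which $\xi$ points inward contribute $P(t)$. Those at which $-\xi$ points inward contribute $t^nP(1/t)$. The Morse polynomial is locally constant on the set of nondegenerate height functions, so (ii) follows.

The product structure shows that $W$ is obtained from $M$ by attaching cells of dimension at least $n+1-N$. For large $n$, therefore, $M$ is connected and has the homology of $W$ in all degrees up to $n/2+1$. It is orientable, since it bounds a domain.

If $X$ is $\mathbb F$-perfect, then $P$ is the Poincaré polynomial of $W$. By duality, $P(t)+t^nP(1/t)$ is that of $M$, and so $M$ is $\mathbb F$-tight. $\square$

### §3.8 Proofs of the corollaries

*Corollary 1.* By Morse theory, an $\mathbb F$-tight manifold is homotopy equivalent to an $\mathbb F$-perfect complex. Conversely, a connected $\mathbb F$-perfect complex $X$ has one vertex, so the Theorem applies. For large $n$ the composite $M\to W\to X$, in which the second map collapses the spheres, is $k$-connected. It has a homotopy section, because the inclusion $X\to W$ can be deformed into $M$.

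*Corollary 2.* The fundamental group of a connected $\mathbb F$-perfect complex is generated by its $1$-cells, which gives necessity. Conversely, take a finite presentation of $G$ on $\dim H_1(G;\mathbb F)$ generators. The boundary maps of the presentation complex vanish over $\mathbb F$, so it is $\mathbb F$-perfect and the Theorem applies.

For the last assertion, let $G'=G\times\mathbf Z_2^s$. For large $s$, the abelianization of $G'$ is generated by $d=\dim H_1(G';\mathbf Z_2)$ elements. Lift them to $h_1,\dots,h_d\in G'$, and let $g_1,\dots,g_l$ generate $G'$. The subgroup of $G'\times\mathbf Z^l$ generated by the $(g_i,e_i)$ and the $(h_i,0)$ projects onto $G'$, and so contains $[G',G']\times0$. It also maps onto the abelianization, so it is the whole group. Thus $G'\times\mathbf Z^l$ satisfies the criterion over $\mathbf Z_2$.

*Corollaries 3 and 4.* Let $b_i$ be the rank of the $i$-th integral homology group of a space, and let $\tau_i$ be the least number of generators of its torsion subgroup. A Morse function on a closed manifold has at least $b_i+\tau_i+\tau_{i-1}$ critical points of index $i$ [Pi]. A finite simply connected complex is homotopy equivalent to a complex $X$ with exactly this number of $i$-cells [Ha, Proposition 4C.1].

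Apply the Theorem to such an $X$. The height functions on $M$ attain the lower bound for $i\le n/2$. They attain it for the remaining $i$ because $b_i(M)=b_{n-i}(M)$ and $\tau_i(M)=\tau_{n-i-1}(M)$. Hence $M$ has minimal total absolute curvature. If all torsion is $p$-torsion, then $X$ is $\mathbf Z_p$-perfect and $M$ is $\mathbf Z_p$-tight.

For Corollary 3 take $X\simeq V$ and $n$ large. By general position, the homotopy equivalence in (i) is represented by disjoint embeddings of $V$ and the spheres in the interior of $W$, joined by arcs. The normal bundles of the spheres are stably trivial and of large rank, hence trivial. A regular neighborhood of the union therefore has the stated connected sum as its boundary. The region between this boundary and $M$ is a simply connected $h$-cobordism, so the two are diffeomorphic by the $h$-cobordism theorem [M].

For Corollary 4 take $X=(S^2\cup_2e^3)\vee(S^3\cup_3e^4)$, where the subscripts are the degrees of the attaching maps. Its five cells attain the lower bounds above, but the sum of its Betti numbers is at most three over every field. So $M$ has minimal total absolute curvature, and this minimum exceeds the sum of its Betti numbers over every field by at least four. $\square$
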